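\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\hexp}{\widehat{\exp}}

\begin{document}

\title{Self-linking numbers of braids via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito and Kawamuro's formula for the self-linking number of a closed braid in an arbitrary open book. The proof uses one vector field on the page and one $2$-chain, and no foliation theory. The relation with the Johnson--Morita homomorphism follows by applying the formula to an unknot.
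\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Ben} Bennequin made closed braids a tool of contact geometry. Among other things he showed that the closure of an $n$-braid $b$, viewed as a transverse link in the standard contact $3$-sphere, has self-linking number $-n+\exp(b)$.

Closed braids make sense in every open book $(S,\phi)$. Kawamuro and Pavelescu \cite{KP} extended Bennequin's formula to the case where $S$ is an annulus or a pair of pants, and Kawamuro \cite{K} to every planar $S$. The general case is due to Ito and Kawamuro \cite[Theorem~3.10]{IK}:
\[
sl(\hat b,[\Sigma_a])=-n+\hexp(b)-\phi_*(a)\cdot[b]+c([\phi],a).
\]
Here $a\in H_1(S,\partial S)$ selects the Seifert surface, $\hexp$ is an exponent sum corrected by intersection numbers, and $c$ counts the saddles of a certain cobordism. Theorem~\ref{thm:main} gives the precise statement.

The only earlier proof we know of is the original one; see also the survey \cite{IK2}. It develops open book foliations, compares them with characteristic foliations through a structural stability theorem, builds an embedded Seifert surface one saddle at a time, and counts singularities.

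Our proof needs none of these steps. For any section $s$ of the contact structure that does not vanish on $\hat b$,
\[
sl(\hat b,[\Sigma])=(\text{linking of $\hat b$ with its push-off along $s$})-(\text{zeros of $s$ on $\Sigma$}).
\]
Both terms are homological, so $\Sigma$ may be replaced by a singular $2$-chain that can be written down at once. We obtain $s$ from a vector field on the page. The first term then turns out to be $\hexp(b)-\phi_*(a)\cdot[b]$, and the second $n-c([\phi],a)$.

Section~\ref{sec:basics} fixes conventions and Section~\ref{sec:sl} contains the proof. In Section~\ref{sec:c} we derive the algebraic properties of $c$, including its relation to Morita's crossed homomorphism, without using generators of the mapping class group. The other application in \cite{IK}, to the Bennequin--Eliashberg inequality, is not considered here.

\subsection{Origins of the argument}

Winding numbers of curves on surfaces, and their change under diffeomorphisms, were studied by Chillingworth \cite{Ch}. Trapp \cite{Tr} related them to Morita's crossed homomorphism. The closest earlier idea is a remark at the end of \cite[\S3.5]{IK}, credited there to a referee: the function $c$, Morita's homomorphism and the self-linking number all involve winding numbers. The remark is not used in the proof given in \cite{IK}, and the present paper makes it into one.

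Our $2$-chain is a non-embedded version of the movie in \cite{IK}, and the quadratic term of $\hexp$ arises in the same way as it does there. This term is also the cocycle of the Heisenberg quotient of the surface braid group \cite{BPS}. Trivializations of the page, and vector fields tangent to the pages, were used to compute rotation numbers and Euler classes by Etnyre and Ozbagci \cite{EO} and by Durst, Kegel and Licata \cite{DKL}. None of these results is assumed below.

\section{Basics of open books and winding numbers}\label{sec:basics}

We put into words the conventions that \cite{IK} fixes with figures. Homology has integer coefficients. In an intersection number $x\cdot z$ on a surface, a crossing counts $+1$ when $x$ passes from the left of $z$ to its right.

\subsection{Open books}

Let $S$ be a compact connected oriented surface of genus $g$ with boundary circles $\gamma_0,\dots,\gamma_{r-1}$. Let $\phi$ be a diffeomorphism of $S$ that is the identity on a collar $U$ of $\partial S$. The manifold $M$ is the union of
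\[
W=S\times[0,1]\big/(x,1)\sim(\phi(x),0),
\]
with the product orientation, and $r$ solid tori. For each $p\in\partial S$ the circle $\{p\}\times S^1$ is the oriented boundary of a meridian disc $\Delta_p$. The cores of the solid tori form the binding $B$, oriented to meet these discs positively, and the pages extend radially to $B$.

A contact structure $\xi$ supported by $(S,\phi)$ has a contact form $\lambda$ whose Reeb field $R$ is positively tangent to $B$ and positively transverse to the pages off $B$. A closed braid is regarded as a transverse link by choosing such a $\xi$ to which it is positively transverse. This is possible for any compact family of closed braids: take the constant large in the Thurston--Winkelnkemper form \cite{TW}.

If a relative cycle $\alpha$ represents $a\in H_1(S,\partial S)$, then $\alpha-\phi(\alpha)$ cancels in $U$ and is an absolute cycle. We write $a-\phi_*(a)$ for its class in $H_1(S)$.

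\subsection{Normal multi-curves and winding numbers}

As in \cite{IK}, cut $S$ along arcs with ends on $\gamma_0$, the \emph{walls}, into \emph{chambers}: $g$ one-holed tori and $r-1$ annuli. We think of the walls as thin strips.

Identify each torus chamber with a flat torus minus a disc, and let $X$ be a constant unit vector field on it. Identify each annulus chamber with a round annulus, and let $X$ be the radial unit field on it. Extend the metric and the unit field $X$ over the walls; this is possible because any two maps from an arc to the circle are homotopic. (If $S$ is a disc, take any metric and any unit field.) We identify $TS$ with $S\times\CC$ so that $X=1$.

A \emph{multi-curve} is a compact oriented $1$-manifold $A$ properly embedded in $S$ and orthogonal to $\partial S$. Its \emph{winding number} $w(A)\in\RR$ is the total increase of the argument of its tangent vector, divided by $2\pi$.

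\begin{definition}
A multi-curve is \emph{normal} if it avoids the walls and meets each chamber in a possibly empty family of parallel, equally oriented curves of the following kind:
\begin{itemize}
\item in a torus chamber, non-separating circles;
\item in an annulus chamber, core circles or arcs joining the two boundary circles.
\end{itemize}
The \emph{normal form} $N(a)$ is the normal multi-curve representing $a\in H_1(S,\partial S)$ that has no core circles. It is unique up to isotopy.
\end{definition}

Within the flat torus or the round annulus, each component of a normal multi-curve is isotopic to a closed geodesic, a round circle or a radial segment. These make a constant angle with $X$. Hence
\begin{equation}\label{eq:normal}
w(N)=0\quad\text{for every normal multi-curve }N.
\end{equation}

The function $\arg(\phi_*X)\colon S\to\RR/2\pi\Z$ vanishes on $U$. So the integer
\[
\kappa(\phi,a)=\frac1{2\pi}\int_{\phi(\alpha)}d\arg(\phi_*X),\qquad [\alpha]=a\in H_1(S,\partial S),
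\]
is well defined and additive in $a$. It is unchanged by isotopies of $\phi$ relative to the boundary and by homotopies of $X$ through nowhere vanishing fields. The tangent of $\phi(A)$ turns $w(A)$ times relative to $\phi_*X$, and $\phi_*X$ turns $\kappa(\phi,[A])$ times relative to $X$. Therefore
\begin{equation}\label{eq:change}
w(\phi(A))=w(A)+\kappa(\phi,[A]).
\end{equation}

\subsection{Braid words}

Let $n\geq1$. Fix a positively oriented rectangle $D=[0,n+1]\times[0,2]$ in $U$ whose bottom edge lies on $\gamma_0$. Put $y=(0,0)$ and $x_m=(m,1)$ for $1\le m\le n$. For $x\in D$ let $\upsilon(x)$ be the path that starts at $y$, follows the bottom edge, and then rises vertically to $x$. Put
\[
\upsilon=\upsilon(x_1)+\dots+\upsilon(x_n).
\]

The generator $\sigma_k$ exchanges $x_k$ and $x_{k+1}$ by an anticlockwise half-turn about their midpoint. The generators $\rho_1,\dots,\rho_{2g+r-1}$ move $x_n$ along the standard free generators of $\pi_1(S,x_n)$, one for each annulus chamber and two for each torus chamber. The proof uses only the following two properties of these loops.
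\begin{itemize}
\item[(R1)] $\rho_j$ is a smooth simple closed curve in $\Int S$. It meets $\upsilon$ only at $x_n$, where it runs horizontally from left to right.
\item[(R2)] $\rho_j$ is isotopic to a normal circle, so $w(\rho_j)=0$.
\end{itemize}

A braid word $b=b_1^{\e_1}\cdots b_l^{\e_l}$ in these generators, with $\e_i\in\Z$, is read from the left as $t$ increases. It gives a braid in $S\times[0,1]$ and a closed braid $\hat b\subset W$. Setting $[\sigma_k]=0\in H_1(S)$, we define
\[
[b]=\sum_i\e_i[b_i],\qquad
\hexp(b)=\sum_i\e_i-\sum_{j<i}\e_i\e_j\,[b_j]\cdot[b_i].
\]

\section{The self-linking number}\label{sec:sl}

Let $L$ be a positive transverse link with a connected Seifert surface $\Sigma$. For a section $s$ of $\xi$ that does not vanish on $L$, let $L^s$ be the push-off of $L$ along $s$. By definition $sl(L,[\Sigma])=L^s\cdot\Sigma$ when $s$ does not vanish on $\Sigma$. For general $s$ we have the standard identity
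\begin{equation}\label{eq:basic}
sl(L,[\Sigma])=L^s\cdot\Sigma-e(s,\Sigma).
\end{equation}
Here $e(s,\Sigma)$ is the algebraic number of zeros of $s$ on $\Sigma$, that is, the value on $[\Sigma]$ of the Euler class of $\xi$ relative to $s|_L$. Indeed, adding a positive twist to $s$ along a component of $L$ raises both terms by one, so their difference does not depend on $s$.

Both terms depend only on $[\Sigma]\in H_2(M,L)$. They may therefore be computed on any $2$-chain with boundary $L$ in this class. Conversely, every such chain will do:

\begin{lemma}\label{lem:seifert}
Every $2$-chain with boundary $L$ is homologous in $(M,L)$ to a connected Seifert surface of $L$.
\end{lemma}

\begin{proof}
The dual class in $H^1(M\setminus L)$ takes the value $1$ on each meridian. Represent it by a smooth map to $S^1$ that is an angular coordinate near $L$. The closure of a regular level set is an embedded surface with boundary $L$ in the right class.

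A component $\Sigma_0$ with non-empty boundary faces a single complementary region on both of its sides. If the surface is disconnected, another component touches this region and can be tubed to the appropriate side of $\Sigma_0$. Repeat until the surface is connected.
\end{proof}

\subsection{Definition of the function $c$}

\begin{definition}[{\cite[Definitions 3.4 and 3.7]{IK}}]\label{def:c}
Let $A,A'$ be multi-curves with $\partial A=\partial A'$. An \emph{OB cobordism} from $A$ to $A'$ is a compact oriented surface $F$, properly embedded in $S\times[0,1]$, such that
\[
\partial F=A\times\{0\}-A'\times\{1\}+\partial A\times[0,1]
\]
and all tangencies of $F$ with the pages are interior saddles. Let $h_+(F)$, respectively $h_-(F)$, be the number of saddles at which the orientations of $F$ and the page agree, respectively disagree. Set
\[
c([\phi],a)=h_+(F)-h_-(F),
\]
where $F$ is an OB cobordism from $\phi(N(a))$ to a normal multi-curve. The latter necessarily represents $\phi_*(a)$.
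\end{definition}

Such an $F$ always exists. No property of its construction is needed, so we postpone this point to Lemma~\ref{lem:exist}.

\begin{remark}
With our signs the slices of $F$ are directed by $Y=\vec n_S\times\vec n_F$, where $\vec n_S$ and $\vec n_F$ are the positive normals of the page and of $F$. This is the orientation of leaves in \cite{IK}, and the one used in the computations there. For example, absorbing a small clockwise circle takes one positive saddle. The expression for $\partial F$ displayed in \cite{IK} corresponds to the opposite convention for orienting boundaries.
\end{remark}

\begin{proposition}\label{prop:c}
Every OB cobordism $F$ from $A$ to $A'$ satisfies
\[
h_+(F)-h_-(F)=w(A')-w(A).
\]
Consequently $c$ does not depend on the choices made, and $c([\phi],a)=-\kappa(\phi,a)$.
\end{proposition}

\begin{proof}
The field $Y$ is tangent to the pages, so it is a map $F\to\CC$. Its zeros are the saddles. Near a saddle of sign $\e$ the surface is a graph $t=f(x)$, and $Y$ is the gradient of $f$ turned through a right angle and rescaled. The gradient has index $-1$ and the projection $F\to S$ has local degree $\e$, so the zero has degree $-\e$. Thus $Y$ winds $h_-(F)-h_+(F)$ times along $\partial F$.

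On $A\times\{0\}$ and $A'\times\{1\}$, the field $Y$ is the positive tangent. On each segment of $\partial A\times[0,1]$ it stays transverse to $\partial S$ and has the same direction at both ends, so these segments contribute nothing. Hence $h_-(F)-h_+(F)=w(A)-w(A')$. The last assertion follows from \eqref{eq:normal} and \eqref{eq:change}.
\end{proof}

\subsection{The formula for closed braids}

\begin{theorem}[Ito--Kawamuro]\label{thm:main}
Let $b$ be an $n$-stranded braid word, and let $a\in H_1(S,\partial S)$ satisfy $[b]=a-\phi_*(a)$ in $H_1(S)$. Then $\hat b$ has a Seifert surface $\Sigma_a$ such that
\begin{equation}\label{eq:main}
sl(\hat b,[\Sigma_a])=-n+\hexp(b)-\phi_*(a)\cdot[b]+c([\phi],a).
\end{equation}
\end{theorem}

\begin{proof}
Homotope $X$ so that it points vertically upward on $D$. This changes neither $\kappa$ nor $w(\rho_j)$. Represent $a$ by a multi-curve $\alpha$ disjoint from $D$. Let the braid stand still during $I_0=[0,\frac12]$ and perform $b_i^{\e_i}$ during $I_i$, where $I_1,\dots,I_l$ are consecutive subintervals of $[\frac12,1]$. Define cycles
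\[
z_i=\e_i\rho_j\ \text{ if } b_i=\rho_j,\qquad z_i=0\ \text{ if } b_i=\sigma_k,
\]
so that $[z_i]=\e_i[b_i]$.

\medskip
\noindent\textbf{(Step 1) The $2$-chain.}
We define a continuous family of $1$-chains $A_t$ in $S$. For $t\in I_0$ put $A_t=\phi(\alpha)+\upsilon$. For $t\in I_i$ put
\[
A_t=\zeta_i+V_t,\qquad \zeta_i=\phi(\alpha)+z_1+\dots+z_{i-1},
\]
where $V_t$ is as follows.
\begin{itemize}
\item If $b_i=\sigma_k$, then $V_t$ is the sum of the paths $\upsilon(x)$ over the positions $x$ of the $n$ strands at time $t$.
\item If $b_i=\rho_j$, then $V_t$ is $\upsilon$ plus the path travelled by the moving strand since the start of $I_i$.
\end{itemize}
In both cases $V_t$ begins as $\upsilon$ and ends as $\upsilon+z_i$. The $A_t$ sweep out a $2$-chain $K$ in $S\times[0,1]$. Orient it by the direction of $A_t$ followed by that of increasing $t$. Then
\[
\partial K=b+A_0\times\{0\}-A_1\times\{1\}+(\partial\alpha-ny)\times[0,1].
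\]
In $W$ we have $A_0\times\{0\}=(\alpha+\upsilon)\times\{1\}$. By the hypothesis on $a$, there is a $2$-chain $E$ in $\Int S$ with
\[
\partial E=A_1-(\alpha+\upsilon)=\phi(\alpha)-\alpha+z_1+\dots+z_l .
\]
Extending the notation $\Delta_p$ linearly, we see that
\[
C=K+E\times\{1\}+n\Delta_y-\Delta_{\partial\alpha}
\]
has boundary $\hat b$. Let $\Sigma_a$ be a Seifert surface homologous to $C$ (Lemma~\ref{lem:seifert}).

\medskip
\noindent\textbf{(Step 2) The section and its zeros.}
Define a continuous vector field $\widetilde X$ on $W$, tangent to the pages, by
\[
\widetilde X=(1-2t)\,\phi_*X+2t\,X\quad(t\le\tfrac12),\qquad \widetilde X=X\quad(t\ge\tfrac12).
\]
It equals $X$ over $U$ and along $\hat b$. Give each solid torus coordinates $(\vartheta,u,t)$, with $\vartheta$ running along $B$ and $u\in[0,1]$ the radius. Along $u=1$ we can write $X=f_1(\vartheta)\partial_\vartheta+f_2(\vartheta)\partial_u$, and we extend $\widetilde X$ inward as $u(f_1\partial_\vartheta+f_2\partial_u)$.

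Let $s$ be the projection of $\widetilde X$ to $\xi$ along $R$. Off $B$, this projection is an orientation preserving isomorphism from the tangent plane of the page to $\xi$. So the zeros of $s$ on $C$ are of two kinds.
\begin{itemize}
\item \emph{The centre of a disc $\Delta_p$.} On this disc $(f_1,f_2)$ is a non-zero constant. Rotating it to $(0,1)$ deforms $\widetilde X$ to the radial field $u\,\partial_u$ without creating other zeros. As $R$ is positively transverse to $\Delta_p$ at the centre, the index is $+1$. The coefficients of $\partial\alpha$ add up to zero, so the discs contribute $n$.
\item \emph{Zeros on $\phi(\alpha)\times I_0$.} Here $\widetilde X$ equals $\phi_*X$ along the bottom $\phi(\alpha)\times\{0\}$, and equals $X=1$ on the rest of the boundary. The contribution is therefore $\kappa(\phi,a)$.
\end{itemize}
By Proposition~\ref{prop:c},
\begin{equation}\label{eq:zeros}
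e(s,C)=n+\kappa(\phi,a)=n-c([\phi],a).
\end{equation}

\medskip
\noindent\textbf{(Step 3) The push-off.}
Along $\hat b$ we have $s=X-\lambda(X)R$. For $0\le\tau\le1$, the forms $\lambda$ and $dt$ take the values $(1-\tau)\lambda(X)$ and $-\tau\lambda(X)\,dt(R)$ on the non-zero vector $X-\tau\lambda(X)R$. These values are never both positive or both negative, whereas both forms are positive on $\hat b$. So this vector is never tangent to $\hat b$, and we may push off along $X$ instead of $s$.

Call the push-off $b'$. Whenever a strand is at rest or takes part in a half-turn, its push-off lies just above it in $D$. Let $x_m'$ be the point just above $x_m$. Since $w(\rho_j)=0$, the field $X$ along $\rho_j$ is homotopic, relative to $x_n$, to the left normal of $\rho_j$. So we may assume that $x_n'$ runs along the left-hand parallel of $\rho_j$ while $x_n$ runs along $\rho_j$.

\medskip
\noindent\textbf{(Step 4) The linking number.}
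The push-off misses the discs $\Delta_p$. The number $b'\cdot K$ counts the times at which a point of $b'$ crosses $A_t$, with sign $+1$ for a crossing from left to right. There is no crossing during $I_0$. Thus $b'\cdot C$ has three parts.

\smallskip
(a) \emph{Crossings with $\zeta_i$.} This relative cycle is stationary during $I_i$ and misses the points $x_m'$. In that time the points of $b'$ together trace a cycle in the class $\e_i[b_i]$. This gives $\e_i[b_i]\cdot[\zeta_i]=-\e_i[\zeta_i]\cdot[b_i]$. The sum over $i$ is
\[
-\phi_*(a)\cdot[b]-\sum_{j<i}\e_i\e_j\,[b_j]\cdot[b_i].
\]

(b) \emph{Crossings with $V_t$.} If $b_i=\rho_j$, then $V_t$ lies in $\upsilon\cup\rho_j$. By (R1) and Step 3, the points of $b'$ avoid this set during $I_i$. If $b_i=\sigma_k$, a crossing occurs exactly when one strand passes beneath another in $D$. This happens once in each half-turn, from left to right when the turn is anticlockwise. The total is the sum of the exponents of the $\sigma$-letters.

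\smallskip
(c) \emph{Intersections with $E\times\{1\}$.} These give the sum of the multiplicities of $E$ at $x_1',\dots,x_n'$. The multiplicity is zero on $\partial S$ and rises by one on crossing $\partial E$ from right to left. By (R1), the path $\upsilon(x_m')$ misses $\partial E$ for $m<n$, while $\upsilon(x_n')$ misses $\phi(\alpha)-\alpha$ and crosses each $\rho_j$ once, from right to left. The total is the sum of the exponents of the $\rho$-letters.

\smallskip
Adding (a), (b) and (c) gives
\begin{equation}\label{eq:link}
b'\cdot C=\hexp(b)-\phi_*(a)\cdot[b].
\end{equation}
Substituting \eqref{eq:zeros} and \eqref{eq:link} into \eqref{eq:basic} proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:all}
Formula \eqref{eq:main} holds for \emph{every} Seifert surface $\Sigma$ of $\hat b$, with $a$ determined as follows. Put $\Sigma$ in general position, write its slice in $S\times\{1\}$ as $\upsilon+\alpha$ for a relative cycle $\alpha$, and let $a=[\alpha]$. Cutting $\Sigma\cap W$ along this page and projecting to $S$ shows that $[b]=a-\phi_*(a)$. The chain $C$ has the same slice just above $t=0$. Hence $[\Sigma]-[\Sigma_a]\in H_2(M)$ has zero intersection with every loop in a page. Such loops generate $H_1(M)$, so $[\Sigma]=[\Sigma_a]$.

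In particular, a class $a$ as in the theorem exists whenever $\hat b$ is null-homologous, and our $\Sigma_a$ is homologous to the surface built in \cite{IK}.
\end{remark}

\section{Properties of the function $c$}\label{sec:c}

By Proposition~\ref{prop:c}, $c([\phi],a)$ is additive in $a$. By \eqref{eq:change} it equals $w(A)-w(\phi(A))$ for any multi-curve $A$ representing $a$. Hence
\[
c([\psi\phi],a)=c([\phi],a)+c([\psi],\phi_*(a)),
\]
which is the crossed homomorphism property of \cite[Proposition 3.12]{IK}.

\subsection{General surface case}

Take $n=1$. Every class in $H_1(S,\partial S)\cong H_1(S,U)$ is a sum of classes of paths from $U$ to $x_1$. The next statement therefore computes $c$ for every page.

\begin{proposition}\label{prop:general}
Let $\eta\colon[0,1]\to\Int S$ be a path from a point $p\in U$ to $x_1$, with class $a\in H_1(S,\partial S)$. Let $b$ be a word in the $\rho_j$ representing the loop $\phi(\eta)^{-1}\eta$. Then
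\[
c([\phi],a)=\phi_*(a)\cdot[b]-\hexp(b).
\]
\end{proposition}

\begin{proof}
Let $\eta_\tau=\eta|_{[0,\tau]}$. The path $\phi(\eta_\tau)^{-1}\eta_\tau$ runs from $\phi(\eta(\tau))$ to $\eta(\tau)$, so its graph closes up to a $1$-braid in $W$. These braids, followed by a homotopy fixing the base point, form a transverse isotopy from $\{p\}\times S^1$ to $\hat b$.

The circle $\{p\}\times S^1$ bounds a meridian disc of the binding. Its self-linking number is $-1$, by \eqref{eq:basic} applied to the radial field. The isotopy moves the intersection point with $S\times\{1\}$ along $\eta$. So it carries the disc to a Seifert surface of $\hat b$ whose class, in the sense of Remark~\ref{rem:all}, is $a$. Now \eqref{eq:main} reads
\[
-1=-1+\hexp(b)-\phi_*(a)\cdot[b]+c([\phi],a).\qedhere
\]
\end{proof}

\subsection{Planar surface case}

Let $g=0$. Let $\{\rho_j'\}$ be the basis of $H_1(S,\partial S)$ with $\rho_j'\cdot[\rho_i]=\delta_{ij}$, and write $\rho_j'-\phi_*(\rho_j')=\sum_i t_{j,i}[\rho_i]$.

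\begin{corollary}[{\cite{K}, \cite[\S3.4]{IK}}]
We have $c([\phi],\rho_j')=-\sum_{i\ne j}t_{j,i}$.
\end{corollary}

\begin{proof}
The intersection form on $H_1(S)$ vanishes. So in Proposition~\ref{prop:general} we have $\hexp(b)=\sum_i t_{j,i}$ and $\phi_*(\rho_j')\cdot[b]=t_{j,j}$.
\end{proof}

\subsection{Surface with connected boundary}

Let $r=1$, so that $H_1(S)\cong H_1(S,\partial S)$. For a word $b$ in the $\rho_j$ put $d(b)=\sum_{j<i}\e_i\e_j[b_j]\cdot[b_i]$. This is the function on $\pi_1(S,x_1)$ that vanishes on the generators and satisfies
\[
d(bb')=d(b)+d(b')+[b]\cdot[b'].
\]
Up to the sign convention for the intersection form, it is the function used by Morita \cite[\S6]{Mo} to define his crossed homomorphism
\[
k([\phi],[\eta])=d(\phi(\eta))-d(\eta).
\]
The map $k$ is, up to sign and coboundary, the contraction of Morita's extension of the Johnson homomorphism \cite{Mo2}. Let $\ell\colon H_1(S)\to\Z$ be the homomorphism sending each $[\rho_j]$ to $1$.

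\begin{corollary}
We have $c([\phi],a)=-k([\phi],a)+\ell(\phi_*(a))-\ell(a)$. Thus $c$ and $-k$ differ by a coboundary.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:general} to a loop $\eta$ in the class $a$. We have $[b]=a-\phi_*(a)$ and $\hexp(b)=\ell([b])-d(b)$. Moreover
\[
d(b)=d(\eta)-d(\phi(\eta))-\phi_*(a)\cdot a,\qquad \phi_*(a)\cdot[b]=\phi_*(a)\cdot a.
\]
Substituting gives the result.
\end{proof}

In \cite[\S3.5]{IK} the function $d$ is defined differently, and the relation is written with another coefficient and other correction terms. We make no claim about that form of it.

\subsection{Existence of OB cobordisms}

It remains to check that Definition~\ref{def:c} is not vacuous (compare \cite[Proposition 3.5]{IK}).

\begin{lemma}\label{lem:exist}
There is an OB cobordism from $A=\phi(N(a))$ to a normal multi-curve.
\end{lemma}

\begin{proof}
If $a=0$, take the empty surface. Otherwise, add the class $[A-N(a)]\in H_1(S)$ to $N(a)$ one chamber at a time. In an annulus chamber this twists the arcs or, if there are none, adds core circles. We get a normal $A'$ with $\partial A'=\partial A$ and $[A-A']=0$ in $H_1(S)$.

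The boundary prescribed in Definition~\ref{def:c} is then null-homologous in $S\times[0,1]$, so it bounds a properly embedded surface. In general position this surface is a movie of isotopies, saddles, and births and deaths of small circles. By symmetry in time, it suffices to replace the death of a circle $O$ by saddles.

Let $A''$ be the rest of the slice. Since $[A'']=\phi_*(a)\neq0$, some simple closed curve has non-zero intersection number with $A''$. By spiralling around that curve in the suitable direction, we find an embedded arc that starts on $O$ and whose signed count of crossings with $A''$ reaches either prescribed value $\pm1$.

Write ``('' for a crossing that exits on the side (left or right) on which the arc leaves $O$, and ``)'' for the other kind. Count the starting point as ``(''. Stop the arc at the parenthesis that matches the starting point. The subarc between an adjacent pair ``(\,)'' supports an oriented saddle move, which removes those two crossings. Perform these moves from the inside out. The last one merges $O$ into $A''$, which up to isotopy just erases $O$. Finally undo the other moves in reverse order.
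\end{proof}

\end{document}
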